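# Thieves need fewer slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević and Soberón showed that a prime number $r$ of thieves can share $m$ measures in $\mathbb R^d$ fairly using about $mr/d$ convex pieces. We show that $(1+o(1))\,m(r-1)/d$ pieces suffice as $d$ and $m/d$ tend to infinity. This constant is optimal for iterated power diagrams. We also obtain exact values in the plane, and bounds for any number of thieves. The main proof combines a symmetric family of iterated partitions with a Borsuk–Ulam theorem coming from Morava $E$-theory.

## 1. Introduction

Two classical theorems describe how to divide several measures at once. The Ham Sandwich theorem halves $d$ measures in $\mathbb R^d$ with one hyperplane, and its extensions [Sob12, KHA14, BZ14] share them among $r$ people with $r$ convex pieces. The Necklace Splitting theorem [Alo87] shares $m$ measures on a line among $r$ thieves with $(r-1)m$ cuts. Both agree with a count of parameters: each additional piece should give $d$ degrees of freedom, and each measure imposes $r-1$ equations. The count suggests that $n$ pieces can handle about $d(n-1)/(r-1)$ measures.

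All measures below are absolutely continuous probability measures. A *convex partition* is a finite cover of $\mathbb R^d$ by closed convex sets with disjoint interiors. Parts of measure zero are allowed and ignored. An assignment of the parts to $r$ thieves is *fair* if each thief gets $1/r$ of each measure.

The *power diagram* of finitely many distinct affine functions consists of the regions where each function is largest. An *iterated power diagram* is obtained from $\mathbb R^d$ by repeatedly cutting one existing part with a power diagram. Diagrams with two cells give iterated hyperplane cuts.

**Definition.** Let $M(n,r,d)$ be the largest $m$ such that any $m$ measures in $\mathbb R^d$ have a fair distribution among $r$ thieves using at most $n$ convex parts. Define $M^*(n,r,d)$ in the same way with iterated power diagrams, and $M''(n,r,d)$ with iterated hyperplane cuts. Thus $M''\le M^*\le M$.

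Cuts with fixed directions [KRS16] gain nothing from the dimension. Blagojević and Soberón [BS18] cut $\mathbb R^d$ into $t$ regions by hyperplanes with fixed directions, and then split each region with a power diagram. Their main theorem gives, for prime $r$,
$$M^*(rt,r,d)\ \ge\ td+\Big\lceil \frac{t}{r-1}\Big\rceil-1 .$$
For large $d$ this is about $dn/r$ measures with $n$ parts. For two thieves it is about half of their upper bound $M''(n,2,d)\le d(n-1)$. They asked for the value of $M''(4,2,2)$ and for the growth rate of $M''(4,2,d)$. The general problem is also discussed in [RS22, §2.4]. We know of no later improvement.

Our main result reaches the predicted constant. Let $\alpha_p(n)$ be the sum of the digits of $n$ in base $p$.

**Theorem 1.1.** *Let $r$ be a power of a prime $p$, and let $\varepsilon>0$. There is $d_0=d_0(r,\varepsilon)$ such that for all $d\ge d_0$,*
$$M^*(n,r,d)\ \ge\ (1-\varepsilon)\,\frac{d\,(n-\alpha_p(n))}{r-1}.$$
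*Here $n$ is arbitrary if $r=p$, and otherwise $n\ge r$ is any power of $p$. If $p=2$, the same bound holds for $M''$, with $d_0$ depending also on $n$.*

In certain dimensions, including the plane, no error term is needed.

**Theorem 1.2.** *Let $p$ be a prime and $d=2cp^j$, where $1\le c<p$ and $j\ge0$. Then, for every $n$,*
$$M^*(n,p,d)\ \ge\ \frac{d\,(n-\alpha_p(n))}{p-1}.$$
*For $p=2$, moreover, $M''(n,2,d)\ge d(n-\alpha_2(n))+\alpha_2(n)-1$.*

With a weaker constant, we can drop all arithmetic hypotheses.

**Theorem 1.3.** *If $r\ge2$ has $\omega$ distinct prime factors, then $M^*(\omega rt,r,d)\ge\lfloor td/2\rfloor$ for all $t,d\ge1$.*

We also prove upper bounds. They show that $M^*(n,p,d)\sim dn/(p-1)$ as $\min(n,d)\to\infty$. For arbitrary convex partitions they give
$$\lim_{d\to\infty}\frac{M(n,r,d)}d=\frac{n-1}{r-1}$$
whenever $r\le n$ are powers of one prime. The two questions above have the answers $M''(4,2,2)=6$ and $M''(4,2,d)\sim3d$.

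Several ideas come from earlier work. Using the cells of one partition as windows onto others was proposed at the end of [BS18], and iterated power diagrams were studied in [BS23]. For $p=2$, the computation behind Theorem 1.2 parallels Chisholm's [Chi79], and the statement parallels that of Hubard and Karasev [HK20] for hyperplane arrangements. Using formal groups to detect obstructions that vanish modulo $p$ goes back to the non-immersion theorems of Astey [Ast80] and Davis [Dav84]. For bisections by two full hyperplanes, a bound of $2d-O(\log d)$ measures appears in [BDKK22].

Section 2 introduces the spaces of partitions. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.3 in Section 4. Section 5 contains the upper bounds, and Section 6 describes what remains open.

## 2. Spaces of iterated partitions

We record a distribution by the $r$-tuple $\sigma$ of indicator functions of the shares. Let $\mathcal X_n$ be the space of tuples that come from iterated power diagrams with at most $n$ parts. It carries the topology of $L^1(\gamma)$, where $\gamma$ is the standard Gaussian measure.

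Let $W_r=\{y\in\mathbb R^r:\sum y_i=0\}$. Measures $\mu_1,\dots,\mu_m$ define the continuous *test map*
$$\mathcal X_n\longrightarrow W_r^{\oplus m},\qquad \sigma\longmapsto\Big(\int\sigma_i\,d\mu_j-\frac1r\Big)_{i,j}.$$
It is equivariant under permutations of the thieves, and its zeros are the fair distributions.

Consider finitely many sites $z_i\in\mathbb R^d$ with weights $\lambda_i\ge0$, not all zero, such that the sites of positive weight are distinct. Let $K_i$ be the set where $\lambda_ie^{\langle z_i,x\rangle}$ is largest. These sets form a power diagram, with $K_i$ empty if $\lambda_i=0$. The maximizing index is unique for almost every $x$, so $\mathbf 1_{K_i}$ depends continuously on the data.

Given $\sigma^i\in\mathcal X_{n_i}$, we use the $K_i$ as windows and form
$$\sum_i\mathbf 1_{K_i}\,\sigma^i\ \in\ \mathcal X_{n_1+\dots+n_t}.\tag{2.1}$$
For fixed collinear sites the windows are parallel slabs, and (2.1) defines an equivariant map on the join $\mathcal X_{n_1}*\dots*\mathcal X_{n_t}$. Our gain comes from letting the sites move. They may even collide, provided that we empty their cells.

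**Claim 2.1.** *For a finite set $\Omega$ with $|\Omega|\ge2$, let $O(\Omega)\subset(\mathbb R^d)^\Omega$ consist of the tuples in which some entry differs from all the others. Then $O(\Omega)$ is $(d\lceil|\Omega|/2\rceil-2)$-connected. It parametrizes power diagrams indexed by $\Omega$, continuously and equivariantly under permutations of $\Omega$.*

*Proof.* The complement is a union of linear subspaces, one for each partition of $\Omega$ into blocks of size at least two. Each has codimension at least $d\lceil|\Omega|/2\rceil$, so general position gives the connectivity. For the diagrams, take $\lambda_i=\min_{j\ne i}|z_i-z_j|$. ∎

## 3. Proof of Theorem 1.1

Write $r=p^s$. Fix integers $\eta_1,\dots,\eta_t\ge s$, where either $s=1$ or $t=1$. They will be the depths of $t$ complete $p$-ary trees of cuts. Put $n_0=\sum_i p^{\eta_i}$.

**Proposition 3.1.** *For every integer $b\ge1$ there is $Q_0$ with the following property. If $Q\ge Q_0$ is a power of $p$ and $d\ge2Q((r-1)b+1)$, then for all $k\ge0$,*
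$$M^*(p^kn_0,r,d)\ \ge\ 2Qb\,p^k(n_0-t).$$
*If $p=2$ and $k=0$, the same holds for $M''$.*

*Proof of Theorem 1.1 from Proposition 3.1.* Assume $\varepsilon<1$ and fix $B\ge r/\varepsilon$. For large $d$, choose a power $Q$ of $p$ with $B\le d/2Q<pB$. Let $b$ be the largest integer with $(r-1)b+1\le d/2Q$. Then $1\le b\le pB$, and
$$2Qb(r-1)\ge d-2Qr\ge(1-\varepsilon)d.$$
Only finitely many $b$ occur, so for all large $d$ and all $k$,
$$M^*(p^kn_0,r,d)\ge(1-\varepsilon)\,\frac{d\,p^k(n_0-t)}{r-1}.\tag{3.1}$$

The theorem is trivial for $n<p$, so let $n\ge r$. Fix $L\ge s$ with $p(L+1)\le\varepsilon p^L$. Let $k\ge0$ be least with $n<p^{k+L+1}$. Put $n_0=p\lfloor n/p^{k+1}\rfloor$, and write it as a sum of $t=\alpha_p(n_0)$ powers of $p$. If $n$ is a power of $p$, then $t=1$ and $n_0\ge r$.

If $k=0$, then $n_0-t=n-\alpha_p(n)$. If $k>0$, then
$$n-p^k(n_0-t)\le p^k\big(p+(p-1)L\big)\le\varepsilon n.$$
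Only finitely many $n_0$ occur, so (3.1) proves the theorem with $2\varepsilon$ in place of $\varepsilon$. For the statement about $M''$, choose $L$ so large that $k=0$. ∎

We now prove the proposition. After fixing notation, we show that a certain integer polynomial lies outside an ideal. We transfer this to Euler classes, deduce that an equivariant map cannot exist, and finally construct the partitions.

### The representations

Let $H$ be an elementary abelian $p$-group whose character group $H^*$, written additively, has the basis
$$\mathcal B=\{x_{ij}:1\le i\le t,\ 1\le j\le\eta_i\},\qquad\text{with the identification }x_{11}=\dots=x_{t1}.$$
Let $U_{ij}$ be the complex representation that is the sum of the characters
$$c_jx_{ij}+c_{j+1}x_{i,j+1}+\dots+c_{\eta_i}x_{i\eta_i},\qquad c_j\ne0 .\tag{3.2}$$
For $x\in\mathcal B$, let $U_x$ be the sum of the $U_{ij}$ with $x_{ij}=x$. Let $g_x$ be the product of the characters of $U_x$ in the polynomial ring $\mathbb F_p[\mathcal B]$. Downward induction on $j$ shows that the $g_x$ have no common zero over $\overline{\mathbb F}_p$ except the origin. Hence they form a homogeneous system of parameters.

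We identify the thieves with $\mathbb F_p^s$, on which $H$ acts by translation through $(x_{11},\dots,x_{1s})$. Then $W=W_r\otimes\mathbb C$ is the sum of the nonzero characters in the span of $x_{11},\dots,x_{1s}$. Let $f$ be their product.

Lift every linear form to $\mathbb Z[\mathcal B]$ by taking its coefficients in $\{0,\dots,p-1\}$. Taking products gives lifts $\tilde f$ and $\tilde g_x$.

We will use a standard identity over $\mathbb F_p$. For variables $x_1,x_2,\dots$, put
$$\phi_j(\zeta)=\prod_{\chi\in\langle x_1,\dots,x_j\rangle}(\zeta+\chi),\qquad V_j=\phi_{j-1}(x_j).$$
By induction, $\phi_j$ is $\mathbb F_p$-linear in $\zeta$, and
$$\phi_j=\phi_{j-1}^{\,p}-V_j^{\,p-1}\phi_{j-1}.\tag{3.3}$$
The product of the forms in $\langle x_1,\dots,x_j\rangle\setminus\langle x_1,\dots,x_{j-1}\rangle$ is $-V_j^{p-1}$.

### Evaluation of a constant term

**Claim 3.2.** *There is $\nu\ge0$ such that, with $m=p^\nu b(n_0-t)$ and $D=p^\nu((r-1)b+1)$,*
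$$\tilde f^{\,m}\notin\big(p^{\nu+1},\ \tilde g_x^{\,D}:x\in\mathcal B\big)\subset\mathbb Z[\mathcal B].$$

*Proof.* Put $\rho_{ij}=x_{ij}/x_{i,j-1}$ for $j\ge2$. Let $\mathcal L$ be the ring $\mathbb Z_{(p)}[[\rho]]$ with its variables inverted, and let $\operatorname{CT}$ denote the constant term. Write $\tilde g=\prod_x\tilde g_x$ and $\mathbf x=\prod_{x\in\mathcal B}x$.

Expand the inverse of each lifted form (3.2) as a geometric series around its first term. This places the degree zero elements of $\mathbb Z[\mathcal B][1/\tilde g]$ in $\mathcal L$. In the expansion of $1/\tilde g_x$, the only variable with negative exponents is $x$. Therefore, for homogeneous $u$ of the appropriate degree,
$$u\in(\tilde g_x^{\,D}:x\in\mathcal B)\quad\Longrightarrow\quad\operatorname{CT}\big(\mathbf x\,u/\tilde g^{D}\big)=0.\tag{3.4}$$

Consider one tree, of depth $\eta$, and omit the index $i$. Working modulo $p$, put $\tau_j=\phi_{j-2}(x_j)/\phi_{j-2}(x_{j-1})$ for $2\le j\le\eta$. By (3.3), $V_j=V_{j-1}^p(\tau_j^p-\tau_j)$. The product of all nonzero forms in $x_1,\dots,x_l$ is thus
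$$\Delta_l=\pm\,x_1^{p^l-1}\prod_{j=2}^l(\tau_j^p-\tau_j)^{p^{l-j+1}-1}.$$
It follows that
$$\Delta_s^{\,p^\eta-1}\big/\Delta_\eta^{\,r-1}=\pm\prod_{j=2}^\eta(\tau_j^p-\tau_j)^{-(p-1)\ell_j},$$
where $(p-1)\ell_j$ equals $(p^\eta-r)(1-p^{1-j})$ for $j\le s$, and $(r-1)(p^{\eta-j+1}-1)$ for $j>s$. In both cases $\ell_j$ is a non-negative integer.

Lifting the linear factors of $\tau_{ij}$ gives $\tilde\tau_{ij}\in\mathcal L$, which is $\rho_{ij}$ times a power series with constant term $1$. Multiply the last identity over all trees, and raise it to the power $bp^\nu$. A congruence modulo $p$ then becomes one modulo $p^{\nu+1}$:
$$\tilde f^{\,m}/\tilde g^{\,D-p^\nu}\equiv\pm\prod_{i,j}(\tilde\tau_{ij}^p-\tilde\tau_{ij})^{-(p-1)N_{ij}},\qquad N_{ij}=\ell_{ij}bp^\nu .$$

Let $\Theta=\det(\partial\log\tilde\tau/\partial\log\rho)$. Jacobi's change of variables formula (see [Xin05]) states that $\operatorname{CT}(\Theta\cdot\Phi(\tilde\tau))=\operatorname{CT}\Phi(\rho)$ for every $\Phi\in\mathcal L$. The constant term of $(\rho^p-\rho)^{-(p-1)N}$ is $\pm\binom{pN-1}{N}$. Hence
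$$\operatorname{CT}\big(\Theta\,\tilde f^{\,m}/\tilde g^{\,D-p^\nu}\big)\equiv\pm\prod_{i,j}\binom{pN_{ij}-1}{N_{ij}}\pmod{p^{\nu+1}}.$$

For $N>0$ we have $\binom{pN-1}N=\frac{p-1}p\binom{pN}N$. By Kummer's theorem, its $p$-adic valuation does not change when $N$ is multiplied by $p$. So the valuation of the product is independent of $\nu$, and the product is nonzero modulo $p^{\nu+1}$ for large $\nu$.

Finally, $\Theta$ is a fixed degree zero element of $\mathbb Z[\mathcal B][1/\tilde g]$, and $\mathbf x$ divides $\tilde g$. For large $\nu$ we can therefore write $\Theta=\mathbf xu/\tilde g^{\,p^\nu}$ with $u$ a polynomial. The claim follows from (3.4). ∎

From now on $\nu$, $m$ and $D$ are fixed as in this claim.

### Evaluation of the Euler classes

Let $A=\mathbb F_p^k$ and $G=A\times H$. Let $h$ be the rank of $G$, and put $\pi=p^h-1$. We use two known results.

**(a)** [GH04] Morava $E$-theory of height $h$ is an even periodic $E_\infty$ ring spectrum $E$ with $E^0=\mathbb Z_p[[v_1,\dots,v_{h-1}]]$. It has a $p$-typical formal group law $F$ with
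$$[p](\zeta)=v_0\zeta+_Fv_1\zeta^p+_F\dots+_Fv_h\zeta^{p^h},\qquad v_0=p,\quad v_h=1.$$

**(b)** [Dri74, Prop. 4.3], [Str97] The $E^0$-algebra $R$ classifying level $p$ structures on $F$ is a complete regular local ring of dimension $h$, with maximal ideal $\mathfrak m$ and residue field $\mathbb F_p$. There is a homomorphism $e\colon G^*\to(\mathfrak m,+_F)$ that takes a basis to a generating set of $\mathfrak m$, and
$$[p](\zeta)=\text{unit}\cdot\prod_{\chi\in G^*}(\zeta-e(\chi))\quad\text{in }R[[\zeta]].\tag{3.5}$$

For a complex representation $U$ of $G$, let $e(U)\in R$ be the product of $e(\chi)$ over its characters. The associated graded ring of $R$ is the polynomial ring $P=\operatorname{Sym}(G^*)$, and $e(\chi)$ has class $\chi$ in degree one. By (3.5),
$$p=\text{unit}\cdot e(\overline{\mathbb C}[G]),\tag{3.6}$$
where $\overline{\mathbb C}[G]$ is the sum of all nontrivial characters. In particular $p\in\mathfrak m^\pi$.

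We also need the congruence
$$e(\chi+\chi')\equiv e(\chi)+e(\chi')\pmod{\mathfrak m^{\pi+1}}.\tag{3.7}$$
By (3.5), the coefficient of $\zeta^{p^l}$ in $[p](\zeta)$ lies in $\mathfrak m^{p^h-p^l}$. It equals $v_l$ modulo $(v_0,\dots,v_{l-1})$, so induction gives $v_l\in\mathfrak m^{p^h-p^l}$. By homogeneity of the universal $p$-typical law, each term of $F(\zeta,\zeta')-\zeta-\zeta'$ is a multiple of some $v_l$ and has degree at least $p^l$ in $\zeta,\zeta'$. This proves (3.7).

Consequently, $\chi\mapsto e(\chi)$ extends to a homomorphism of graded $\mathbb F_p$-algebras
$$P\longrightarrow\bigoplus_i\mathfrak m^i/\mathfrak m^{i+\pi}.$$
Say that $u\in\mathfrak m^i$ *represents* a homogeneous polynomial of degree $i$ if the class of $u$ is the image of that polynomial. If $u$ and $u'$ represent the same polynomial, then
$$u^l\equiv u'^{\,l}\pmod{\mathfrak m^{\,il+(\nu+1)\pi}}\qquad\text{whenever }p^\nu\mid l.\tag{3.8}$$
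Indeed, by the binomial theorem and $p\in\mathfrak m^\pi$, each $p$-th power improves the relative precision by at least $\pi$.

Choose a basis $\xi_1,\dots,\xi_k$ of $A^*$. Let $U'_j$ be the sum of the characters in $\langle\xi_1,\dots,\xi_j\rangle\setminus\langle\xi_1,\dots,\xi_{j-1}\rangle$, and put $\widehat U_x=U_x\otimes\mathbb C[A]$.

**Claim 3.3.** *Let $\kappa\ge1$, and let $q\ge(\kappa+\nu)|H|$ be a power of $p$. For every $k$, the elements $e(U_j')^q$ and $e(\widehat U_x)^{qD}$ form a regular sequence in $R$. The ideal $J$ that they generate does not contain $p^\kappa e(W)^{qp^km}$.*

*Proof.* Let $a_j\in P$ be the product of the characters of $U'_j$, and put $\psi(\zeta)=\prod_{\xi\in A^*}(\zeta+\xi)$. By (3.3), $\psi$ is linear, and $\psi(\zeta)\equiv\zeta^{p^k}$ modulo $(a_1,\dots,a_k)$. Let $\Psi\colon\mathbb F_p[\mathcal B]\to P$ be the ring homomorphism $x\mapsto\psi(x)$. Then $e(U'_j)$ represents $a_j$, and $e(\widehat U_x)$ represents $\Psi(g_x)$.

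The $a_j$ and $\Psi(g_x)$ form a homogeneous system of parameters of $P$, and hence a regular sequence. Elements whose initial forms are a regular sequence are themselves a regular sequence, and those forms generate the initial ideal [VV78]. This proves the first assertion and gives
$$\operatorname{in}(J)=\big(a_j^q,\ \Psi(g_x)^{qD}\big).$$

Let $\nu'$ be maximal with $\tilde f^{\,m}\in(p^{\nu'},\tilde g_x^D)$. By Claim 3.2, $\nu'\le\nu$. There is a homogeneous identity
$$\tilde f^{\,m}=p^{\nu'}\tilde z+\sum_xu_x\tilde g_x^{\,D}.\tag{3.9}$$
By maximality of $\nu'$, the reduction $z$ of $\tilde z$ modulo $p$ is not in $(g_x^D)$.

Define $\varphi\colon\mathbb Z[\mathcal B]\to R$ by sending each $x$ to a representative of $\psi(x)^q$. If $\tilde u$ is homogeneous with reduction $u$, then $\varphi(\tilde u)$ represents $\Psi(u)^q$. So $\varphi(\tilde g_x)$ and $e(\widehat U_x)^q$ represent the same polynomial. Moreover, $\Psi(f)^q\equiv f^{qp^k}$ modulo $(a_j^q)$. Thus $\Psi(f)^q$ has a representative that is congruent to $e(W)^{qp^k}$ modulo $J$.

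Apply $\varphi$ to (3.9) and use (3.8), noting that $p^\nu$ divides $m$ and $D$. With $N=qp^km(r-1)$ we obtain
$$e(W)^{qp^km}\equiv p^{\nu'}\varphi(\tilde z)\pmod{J+\mathfrak m^{N+(\nu+1)\pi}}.$$
Suppose that $p^\kappa e(W)^{qp^km}\in J$. Then $p^{\kappa+\nu'}\varphi(\tilde z)$ lies in $J+\mathfrak m^{N+(\kappa+\nu+1)\pi}$, while its order is only $N+(\kappa+\nu')\pi$. Its initial form therefore lies in $\operatorname{in}(J)$. By (3.6), this says
$$\Delta^{\kappa+\nu'}\Psi(z)^q\in\big(a_j^q,\ \Psi(g_x)^{qD}\big),\qquad\text{where}\quad\Delta=\prod_{0\ne\chi\in G^*}\chi=a_1\cdots a_k\prod_{0\ne\chi\in H^*}\psi(\chi).$$

All these elements belong to the subring $P'\subset P$ generated by the $a_j$ and the $\psi(x)$ with $x\in\mathcal B$. These generators form a homogeneous system of parameters. So $P'$ is a polynomial ring on them, $P$ is free over $P'$, and the membership already holds in $P'$.

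Let $I=(a_j,\Psi(g_x)^D)\subset P'$. Then $\Psi(z)\notin I$. Flatness of the Frobenius map of $P'$ gives
$$\Delta^{\kappa+\nu'}\in\big(I^{[q]}:\Psi(z)^q\big)=\big(I:\Psi(z)\big)^{[q]}\subset\big(a_j^q,\ \psi(x)^q\big),$$
where $[q]$ denotes the ideal generated by $q$-th powers. But $\Delta^{\kappa+\nu'}$ is nonzero and has degree less than $(\kappa+\nu)|H|\le q$ in each generator of $P'$. This is a contradiction. ∎

### A Borsuk–Ulam theorem

**Claim 3.4.** *Let $Z_1,\dots,Z_h$ and $V$ be complex representations of $G$, and suppose that $e(Z_1),\dots,e(Z_h)$ is a regular sequence in $R$. If there is a $G$-map $Y=\prod_iS(Z_i)\to V\setminus\{0\}$, then $e(V)\in(e(Z_1),\dots,e(Z_h))$.*

*Proof.* Embed $G$ in the torus $\mathbb T=(S^1)^h$, whose coordinate characters we call $L_i$, and extend the representations to $\mathbb T$. The given map induces a $\mathbb T$-map to $V\setminus\{0\}$ from
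$$Y'=\mathbb T\times_GY\cong\prod_iS(L_i^{\otimes p})\times\prod_iS(Z_i).$$

For a $\mathbb T$-space $X$, let $\mathcal F(X)$ be the spectrum of $E$-cochains on its Borel construction. It is a module over the $E_\infty$ ring $\mathcal E=\mathcal F(\mathrm{pt})$. The homotopy of $\mathcal E$ is even, and $\pi_0\mathcal E$ is the power series ring over $E^0$ on the Euler classes of the $L_i$. By the Gysin sequence, $\mathcal F(X\times S(U))$ is the cofibre of multiplication by the Euler class of $U$ on $\mathcal F(X)$.

By (b), there is a surjection $\pi_0\mathcal E\to R$ that sends the Euler class of each $U$ to $e(U|_G)$. Both rings are regular local rings, so its kernel is generated by a regular sequence. Hence the kernel $I$ of $\pi_0\mathcal E\to R/(e(Z_i))$ is generated by a regular sequence $w_1,\dots,w_l$. Put
$$\mathcal Q=\mathcal E/w_1\wedge_{\mathcal E}\dots\wedge_{\mathcal E}\mathcal E/w_l,\qquad\text{so that}\quad\pi_0\mathcal Q=\pi_0\mathcal E/I .$$

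Multiplication by $w_i$ on $\mathcal E/w_i$ vanishes on the bottom cell. It therefore comes from $\pi_1(\mathcal E/w_i)=0$, and is null. So every element of $I$ acts null-homotopically on $\mathcal Q$. It follows that any module map $\mathcal M\to\mathcal Q$ extends over $\mathcal M/u$ when $u\in I$.

The Euler classes of all $L_i^{\otimes p}$ and $Z_i$ lie in $I$. Adding one sphere at a time, we extend the unit $\mathcal E\to\mathcal Q$ to $\mathcal F(Y')$. The Euler class of $V$ vanishes in $\pi_0\mathcal F(Y')$, because the corresponding bundle has a nowhere zero section. Hence it lies in $I$. ∎

### Construction of the partitions

*Proof of Proposition 3.1.* Let $\kappa=(p-1)\sum_i\eta_i$, and write $Q=qp^\nu$ with $q$ as in Claim 3.3. The required size of $q$ does not depend on $k$. Since $2qD\le d$, we may regard $\mathbb C^{qD}$ as a subspace of $\mathbb R^d$. Put
$$T=\prod_{j=1}^kS\big(U_j'^{\oplus q}\big),\qquad Y=T\times\prod_{x\in\mathcal B}S\big(\widehat U_x^{\oplus qD}\big).$$

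The group $A$ acts freely on $T$: a nonzero $a$ has no fixed point on the $j$-th factor, where $j$ is least with $\xi_j(a)\ne0$. Since $D\ge2$, we have $\dim T<2qp^k\le dp^k/2$. For $k\ge1$, Claim 2.1 and obstruction theory give an $A$-map $T\to O(A)$. Thus $T$ parametrizes windows indexed by $A$. For $k=0$ the only window is $\mathbb R^d$.

The other coordinates of a point of $Y$ are functions
$$z_{ij}(a,w_j,\dots,w_{\eta_i})\in\mathbb C^{qD},\qquad a\in A,\quad w_l\in\mathbb F_p,$$
whose sums over $w_j$ vanish. The group $G$ translates the arguments transitively. Every $z_{ij}$ with $j\ge2$ is nonzero, and so is at least one $z_{i1}$.

Let $X\subset Y$ be the set where, for all $i$, $j$ and $c\in\mathbb F_p\setminus\{0\}$, the distance
$$|z_{ij}(a,w_j+c,w_{j+1},\dots)-z_{ij}(a,w_j,w_{j+1},\dots)|$$
does not depend on $(a,w)$. Pull these $\kappa$ functions back to $G$ and subtract their averages. This exhibits $X$ as the zero set of a $G$-map $Y\to\overline{\mathbb C}[G]^{\oplus\kappa}$.

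On $X$, if one of these distances is zero, then $z_{ij}$ is independent of $w_j$ and hence vanishes. So for each nonzero $z_{ij}$, the $p$ points obtained by varying $w_j$ are always distinct.

A point of $X$ now defines a distribution, as follows.

1. Cut each window $a\in A$ into $t$ slabs as in (2.1), with weights $\|z_{i1}\|$.
2. If slab $i$ has positive weight, cut it by the diagram with the $p$ sites $z_{i\eta_i}(a,\cdot)$ and equal weights. Cut its cell $w_{\eta_i}$ using the sites $z_{i,\eta_i-1}(a,\cdot,w_{\eta_i})$, and continue down to $j=1$.
3. Give the part $(a,i,w)$ to the thief $(w_1,\dots,w_s)$.

This is a continuous $G$-map $X\to\mathcal X_{p^kn_0}$. If $p=2$ and $k=0$, it uses only iterated hyperplane cuts.

Let $m'=qp^km=Qbp^k(n_0-t)$, and take any $2m'$ measures. Their test map gives a $G$-map $X\to W_r^{\oplus2m'}=W^{\oplus m'}$. Extend it to $Y$ by Tietze's theorem and averaging. If it had no zero on $X$, we would obtain a nowhere zero $G$-map
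$$Y\longrightarrow\overline{\mathbb C}[G]^{\oplus\kappa}\oplus W^{\oplus m'}.$$
Claim 3.4 and (3.6) would then give $p^\kappa e(W)^{m'}\in J$, contrary to Claim 3.3. ∎

## 4. Proof of Theorem 1.2 and Theorem 1.3

For Theorem 1.2, cohomology with coefficients in $\mathbb F_p$ is enough. We use products and power operations in negative Tate cohomology; compare [Ten09, Lan10].

Let $\Gamma=\mathbb Z/p$ permute the thieves cyclically. Its cohomology has the basis $x^i,x^iy$, where $y$ has degree one and $x$ is the Bockstein of $y$.

For a finite free $\Gamma$-complex $Y$, let $C(Y)$ be its augmented chain complex, shifted so that the augmentation term is in degree zero. Then $C(Y*Y')=C(Y)\otimes C(Y')$. The cokernel of the inclusion $\iota\colon\mathbb F_p\to C(Y)$ is a bounded complex of free modules. So $\iota$ induces an isomorphism in the hypercohomology of $\Gamma$ once $x$ is inverted. Define
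$$L(Y)=\operatorname{im}\big(H^*(\Gamma;C(Y))\longrightarrow H^*(\Gamma)[x^{-1}]\big).$$
It has the following properties.

1. A $\Gamma$-map $Y\to Y'$ gives $L(Y)\subset L(Y')$.
2. $L(Y)$ vanishes in degrees below $-\dim Y-1$.
3. $L(Y)L(Y')\subset L(Y*Y')$.
4. $L(Y)$ is closed under the Bockstein, since $\iota$ lifts to the integers.
5. $x^{-1}y\in L(\Gamma)$. Indeed, the sum of the points of $\Gamma$ is nonzero in the zeroth Tate cohomology of the augmentation ideal.

By the first two properties, if $L(Y)$ is nonzero in degree $-m(p-1)-1$, then every $\Gamma$-map $Y\to W_p^{\oplus m}$ has a zero.

Let a second group $\Sigma=\mathbb Z/p$ act cyclically on the space $\operatorname{Conf}(\mathbb R^d,p)$ of $p$ distinct sites. The map $H^i(\Sigma)\to H^i(\operatorname{Conf}(\mathbb R^d,p)/\Sigma)$ is injective for $i\le(d-1)(p-1)$ [BLZ15, Thm. 6.1]. Choose a finite invariant complex $K\subset\operatorname{Conf}(\mathbb R^d,p)$ and a class $\theta\in H_{(d-1)(p-1)}(K/\Sigma)$ with nonzero image in $H_*(\Sigma)$. Put
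$$\mathcal DY=K\times_\Sigma Y^{*p},$$
with $\Gamma$ acting diagonally on the join. This action is free. Using the join coordinates as weights in (2.1), a $\Gamma$-map $Y\to\mathcal X_n$ gives a $\Gamma$-map $\mathcal DY\to\mathcal X_{pn}$.

**Claim 4.1.** *Let $d=2e+2$ and $N\ge1$. If $x^{-N}y\in L(Y)$ and $\binom{N+e-1}e\not\equiv0\pmod p$, then $x^{-N'}y\in L(\mathcal DY)$, where $N'+e=p(N+e)$.*

*Proof.* Choose $u\in H^*(\Gamma;C(Y))$ with image $x^{-N}y$. For a large power $Q$ of $p$, we have $x^Qu=\iota(x^{Q-N}y)$.

Taking $p$-th tensor powers of cocycles defines Steenrod's operation
$$\operatorname{St}\colon H^i(\Gamma;C)\to H^{pi}(\Sigma\times\Gamma;C^{\otimes p}).$$
It is natural in $C$ and multiplicative up to sign. By [SE62, Ch. VII],
$$\operatorname{St}(x)=\pm(x^p-a^{p-1}x),\qquad\operatorname{St}(y)=wy+w'x,$$
where $0\ne a\in H^2(\Sigma)$, $0\ne w\in H^{p-1}(\Sigma)$ and $w'\in H^{p-2}(\Sigma)$. Hence
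$$\big(x^{pQ}-a^{(p-1)Q}x^Q\big)\operatorname{St}(u)=\pm\,\iota\big((x^p-a^{p-1}x)^{Q-N}(wy+w'x)\big).$$

Take the slant product with $\theta$, and then apply the natural chain map $C_*(K)\otimes_\Sigma C(Y)^{\otimes p}\to C(\mathcal DY)$. This operation commutes with multiplication by $x$. It kills multiples of $a^{(p-1)Q}$ for degree reasons. On the image of $\iota$, it evaluates the $H^*(\Sigma)$ factor on $\theta$.

The only term on the right with $\Sigma$-degree $(d-1)(p-1)$ is the one containing $a^{(p-1)e}w$, and this class is nonzero on $\theta$. Dividing by $x^{pQ}$, we find
$$\binom{Q-N}{e}\,x^{-pN-(p-1)e}\,y\in L(\mathcal DY).$$
Finally, $\binom{Q-N}e\equiv\pm\binom{N+e-1}e\pmod p$. ∎

*Proof of Theorem 1.2.* Let $Y_0=\Gamma$, which maps to $\mathcal X_1$, and let $Y_{k+1}=\mathcal DY_k$. By Lucas' theorem, $\binom{cp^{j+k}-1}{cp^j-1}\not\equiv0\pmod p$ for every $k\ge0$. Claim 4.1 therefore gives $x^{-N_k}y\in L(Y_k)$, where $N_k=1+d(p^k-1)/2$.

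Write $n=p^{k_1}+\dots+p^{k_\alpha}$ with $\alpha=\alpha_p(n)$. The join $Y=Y_{k_1}*\dots*Y_{k_\alpha}$ maps equivariantly to $\mathcal X_n$. Apply the Bockstein to all but one of the classes $x^{-N_{k_i}}y$, and multiply. The result is a nonzero element of $L(Y)$ of degree $-d(n-\alpha)-1$. This proves the first bound.

For $p=2$ we have $y^2=x$, so the product is already nonzero without the Bocksteins. Its degree is $-d(n-\alpha)-\alpha$. All windows are then half-spaces or slabs, which gives the bound for $M''$. ∎

The next proof uses the factorization argument of [Alo87].

*Proof of Theorem 1.3.* Let $1\le m\le td/2$, and let $\Omega$ be an elementary abelian group of order $\rho>1$. We show that a union of $k$ convex sets with disjoint interiors can be divided equally among $\rho$ people, in all $m$ measures, so that each person gets at most $k+t-1$ convex pieces.

Map the $j$-th set to the interval $(j-1,j)$ by a strictly increasing continuous function of the first coordinate. A point of $O(\Omega)^{*t}$ provides $t$ power diagrams, and its join coordinates cut $[0,k]$ into $t$ intervals. Distribute the preimage of the $i$-th interval according to the $i$-th diagram. At most $k+t-1$ pairs consisting of a set and an interval overlap in positive measure, so the number of pieces is as required.

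By Claim 2.1, the join is $(td\lceil\rho/2\rceil-2)$-connected. Since $td\lceil\rho/2\rceil>m(\rho-1)$, it is $(m(\rho-1)-1)$-connected. The Özaydin–Volovikov lemma [Vol96] states that an $\Omega$-map from an $(N-1)$-connected space to an $N$-dimensional representation without nonzero fixed vectors has a zero. So the test map has a zero.

Apply this step once for each of the $\omega$ maximal prime powers dividing $r$, each time to every current share. Each thief ends with at most $1+\omega(t-1)\le\omega t$ pieces. ∎

## 5. Upper bounds and exact values

**Claim 5.1.** *For all $n\ge r\ge2$, we have $M(n,r,2)\le2(n-1)/(r-1)$.*

*Proof.* Take $m$ disjoint arcs $I_j$ of the unit circle. Let $\mu_j$ be uniform on the union of the radial segments $[u,(1+\delta)u]$ with $u\in I_j$. Given a fair convex partition, separate each pair of parts by a line.

The set of directions $u$ whose segment meets a given line has length tending to zero with $\delta$, uniformly in the line. So for small $\delta$, chosen in advance, the segments that meet a separating line carry less than $1/r$ of each measure. Every other segment lies in the interior of one part. Hence each arc meets the interiors of at least $r$ different parts.

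Choose $r$ such points on each arc, and list their parts in order along the circle. The list changes value at least $(r-1)m$ times. It has no subsequence $abab$ with $a\ne b$, since two crossing chords would give a common interior point. A sequence on $n$ symbols with this property changes value at most $2n-2$ times [DS65]. ∎

**Claim 5.2.** *For all $n\ge r\ge2$ and $d\ge1$,*
$$M^*(n,r,d)\le1+\frac{(d+1)(n-1)}{r-1},\qquad M(n,r,d)\le1+\frac{d(n-1)+n^3}{r-1}.$$

*Proof.* Consider a semialgebraic family of labeled polyhedral partitions with at most $n$ parts, described by at most $\Delta$ parameters. We show that it cannot handle more than $1+\Delta/(r-1)$ measures.

Let the first measure be uniform on the unit cube. In a fair distribution, each thief owns a convex subset of the cube of volume at least $1/(rn)$. This subset contains a ball whose radius is bounded below. So it contains a whole cell of a sufficiently fine grid, fixed in advance, with $N$ cells.

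For such a distribution, fairness imposes $r-1$ independent linear conditions on densities that are constant on the grid cells. The conditions depend semialgebraically on the parameters, since their coefficients come from volumes of polytopes. Thus the $l$-tuples of densities that can be split together with the first measure form a set of dimension at most $\Delta+l(N-r+1)$. If $l(r-1)>\Delta$, this set misses a tuple of positive densities, which we can normalize.

A power diagram with $c$ cells needs $(d+1)(c-1)$ parameters. For iterated diagrams we may therefore take $\Delta=(d+1)(n-1)$.

For an arbitrary convex partition, let $c_i=\int_{K_i}x\,d\gamma$. These vectors sum to zero. Let $v\ne0$ be orthogonal to all of them, and suppose that $K_i$ contains a ray in direction $v$. Then each line parallel to $v$ meets $K_i$ in such a ray, in the whole line, or not at all. Every ray contributes positively to $\langle c_i,v\rangle=0$. So $K_i$ contains a whole line, and it is invariant under translation along $v$.

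Every line parallel to $v$ ends in a ray contained in some part. The invariant parts therefore cover $\mathbb R^d$, and so all parts are invariant. It follows that the hyperplanes separating the parts are defined by affine functions of $\langle c_1,x\rangle,\dots,\langle c_{n-1},x\rangle$. These hyperplanes determine the partition, so we may take $\Delta=d(n-1)+n\binom n2$. ∎

We combine these claims with Theorems 1.1 and 1.2, and with the bounds $M''(n,2,d)\le d(n-1)$ and $M(5,2,2)\le7$ from [BS18].

**Corollary 5.3.** *Let $p$ be a prime.*

1. *$M^*(n,p,d)=(1+o(1))\,dn/(p-1)$ as $\min(n,d)\to\infty$.*
2. *If $1<r\le n$ are powers of $p$, then $M(n,r,d)/d\to(n-1)/(r-1)$ as $d\to\infty$. For $p=2$ the same holds for $M''$.*
3. *$M(n,p,2)=2n/(p-1)-O(\log n)$, and $M(p^k,p,2)=2(p^k-1)/(p-1)$.*
4. *If $n,d\ge2$ are powers of two, then $M''(n,2,d)=d(n-1)$.*
5. *$M(4,2,2)=M''(4,2,2)=6$ and $M(5,2,2)=M''(5,2,2)=7$.*

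## 6. Remarks and open questions

The method also applies to interpolation. A continuous map $F\colon\mathbb R^d\to\mathbb R^N$ is *$n$-regular* if it sends any $n$ distinct points to linearly independent vectors. Chisholm [Chi79] proved that $N\ge d(n-\alpha_2(n))+\alpha_2(n)$ when $d$ is a power of two. A published extension to all $d$ was withdrawn in [BCC+21] and replaced by weaker bounds. We recover it asymptotically.

**Corollary 6.1.** *For $d\ge d_0(2,\varepsilon)$ and all $n$, an $n$-regular map $\mathbb R^d\to\mathbb R^N$ has $N\ge(1-\varepsilon)\,d(n-\alpha_2(n))$.*

*Proof.* Take $r=2$ in Section 3. For a point of $X$, let $\xi_K$ be the Gaussian centroid of each part $K$ of positive measure. These centroids are distinct. Form $\sum_K\pm\gamma(K)F(\xi_K)/|F(\xi_K)|$, with the sign given by the owner of $K$. This is a continuous, equivariant and nowhere zero map $X\to W_2^{\oplus N}$. The proof of Theorem 1.1 used only the continuity and equivariance of the test map, so the bound follows. ∎

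Since $n$-regular maps exist with $N\le(d+1)n$ (see [BJJM19]), the least possible $N$ is $(1+o(1))dn$ as $\min(n,d)\to\infty$.

The statement one would most like to have remains unproved.

**Problem 1.** Is $M(n,r,d)=(1+o(1))\,dn/(r-1)$ as $n\to\infty$, for all fixed $r$ and $d$?

The answer is yes for $d=1$ by [Alo87], and for $d=2$ and prime $r$ by Corollary 5.3. Three gaps remain.

- The $\varepsilon$ in Theorem 1.1 becomes small only for large $d$. For $r=2$ and $d=3$ we do not improve the leading term $2n$ of [BS18].
- For composite $r$, we reach the optimal constant only when $r$ and $n$ are powers of one prime.
- For $d\ge3$, our upper bound for arbitrary convex partitions is asymptotically sharp only when $n^2=o(d)$.

The digit sum in our bounds may be genuine. The inequality $M(2r-1,r,d)\le d+1$ of [BS18] shows that it gives the correct limit when $p\le n<2p$. Corollary 5.3 shows the same when $n$ is a power of $p$.

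**Problem 2.** For a prime $p$ and arbitrary $n$, does $M(n,p,d)/d$ tend to $(n-\alpha_p(n))/(p-1)$, the exponent of $p$ in $n!$, as $d\to\infty$?

## References

[Alo87] N. Alon, *Splitting necklaces*, Adv. Math. 63 (1987).

[Ast80] L. Astey, *Geometric dimension of bundles over real projective spaces*, Quart. J. Math. Oxford 31 (1980).

[BCC+21] P. V. M. Blagojević, F. R. Cohen, M. C. Crabb, W. Lück and G. M. Ziegler, *Equivariant cohomology of configuration spaces mod 2: the state of the art*, Springer, 2021; arXiv:2004.12350.

[BDKK22] P. V. M. Blagojević, A. Dimitrijević Blagojević, R. Karasev and J. Kliem, *More bisections by hyperplane arrangements*, Discrete Comput. Geom. 67 (2022).

[BJJM19] J. Buczyński, T. Januszkiewicz, J. Jelisiejew and M. Michałek, *Constructions of k-regular maps using finite local schemes*, J. Eur. Math. Soc. 21 (2019).

[BLZ15] P. V. M. Blagojević, W. Lück and G. M. Ziegler, *Equivariant topology of configuration spaces*, J. Topol. 8 (2015).

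[BS18] P. V. M. Blagojević and P. Soberón, *Thieves can make sandwiches*, Bull. Lond. Math. Soc. 50 (2018); arXiv:1706.03640.

[BS23] P. V. M. Blagojević and N. Sadovek, *Convex equipartitions inspired by the little cubes operad*, arXiv:2305.10711.

[BZ14] P. V. M. Blagojević and G. M. Ziegler, *Convex equipartitions via equivariant obstruction theory*, Israel J. Math. 200 (2014).

[Chi79] M. E. Chisholm, *k-regular mappings of $2^n$-dimensional Euclidean space*, Proc. Amer. Math. Soc. 74 (1979).

[Dav84] D. M. Davis, *A strong non-immersion theorem for real projective spaces*, Ann. of Math. 120 (1984).

[Dri74] V. G. Drinfeld, *Elliptic modules*, Math. USSR-Sb. 23 (1974).

[DS65] H. Davenport and A. Schinzel, *A combinatorial problem connected with differential equations*, Amer. J. Math. 87 (1965).

[GH04] P. G. Goerss and M. J. Hopkins, *Moduli spaces of commutative ring spectra*, in Structured Ring Spectra, Cambridge Univ. Press, 2004.

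[HK20] A. Hubard and R. Karasev, *Bisecting measures with hyperplane arrangements*, Math. Proc. Cambridge Philos. Soc. 169 (2020).

[KHA14] R. Karasev, A. Hubard and B. Aronov, *Convex equipartitions: the spicy chicken theorem*, Geom. Dedicata 170 (2014).

[KRS16] R. Karasev, E. Roldán-Pensado and P. Soberón, *Measure partitions using hyperplanes with fixed directions*, Israel J. Math. 212 (2016).

[Lan10] M. Langer, *Dyer–Lashof operations on Tate cohomology of finite groups*, arXiv:1003.5595.

[RS22] E. Roldán-Pensado and P. Soberón, *A survey of mass partitions*, Bull. Amer. Math. Soc. 59 (2022).

[SE62] N. E. Steenrod and D. B. A. Epstein, *Cohomology operations*, Princeton Univ. Press, 1962.

[Sob12] P. Soberón, *Balanced convex partitions of measures in $\mathbb R^d$*, Mathematika 58 (2012).

[Str97] N. P. Strickland, *Finite subgroups of formal groups*, J. Pure Appl. Algebra 121 (1997).

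[Ten09] H. Tene, *On the product in negative Tate cohomology for finite groups*, arXiv:0911.3014.

[Vol96] A. Yu. Volovikov, *On a topological generalization of the Tverberg theorem*, Math. Notes 59 (1996).

[VV78] P. Valabrega and G. Valla, *Form rings and regular sequences*, Nagoya Math. J. 72 (1978).

[Xin05] G. Xin, *A residue theorem for Malcev–Neumann series*, Adv. in Appl. Math. 35 (2005).
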